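\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand\pf{\noindent{\bf Proof. }}
\newcommand\qed{\hfill\framebox(5,5){~}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Z}{{\mathbb{Z}}}

\title{Sandwiches and filtrations of small depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} An element $x$ of a Lie algebra $L$ is a sandwich if $[x,[x,L]]$ and $[x,[L,[x,L]]]$ are both zero. It is known that finitely many sandwiches generate a nilpotent subalgebra. We prove that any $r$ sandwiches, in a Lie algebra of any dimension over any field, lie in the positive part of a finite filtration of the whole algebra of depth at most $r(r+1)/2$. If the sandwiches of $L$ have bounded thickness, this gives a bound on the nilpotency class that is quadratic in $r$. The proof rests on a collection theorem for Lie monomials, which holds for all extremal elements.
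\end{abstract}

\section{Introduction}

The structure theory of modular Lie algebras has two sides. The classical algebras are governed by root systems and buildings, while the algebras of Cartan type are governed by filtrations. The dividing line can be expressed by a single identity. An element $x$ of a Lie algebra $L$ over a field $F$ is \emph{extremal} if $(\ad x)^2$ maps $L$ into $Fx$, and it is a \emph{sandwich} if $(\ad x)^2=0$ (see Definition \ref{extremal} for characteristic $2$). Premet \cite{p} proved that a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic greater than $5$ is classical when it has no nonzero sandwiches.

In the absence of sandwiches there is a well-developed geometric theory. Cohen and Ivanyos \cite{ci1,ci2} related the geometry of extremal elements to spherical buildings. Cuypers, Roberts and Shpectorov \cite{crs} recovered the Lie algebra from this geometry for the simply-laced types, and Cuypers and Fleischmann \cite{cf} extended their result.

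Sandwiches are less well understood in general terms. By a theorem of Zelmanov and Kostrikin \cite{zk}, finitely many sandwiches generate a nilpotent subalgebra. From this, Cohen, Steinbach, Ushirobira and Wales \cite{csuw} deduced that finitely many extremal elements generate a finite-dimensional algebra, and they asked for a description of the universal algebras that arise. The finer information on how sandwiches sit inside a simple Lie algebra has largely been obtained by inspecting the known examples (see \cite{kir} and Section 2.3 of \cite{ps}).

In this paper we attach a filtration of the ambient algebra to an arbitrary finite set of sandwiches. A \emph{filtration} of $L$ is a descending chain of subspaces $L_j$, $j\in\Z$, with $[L_i,L_j]\subseteq L_{i+j}$. It is \emph{finite of depth at most $d$} if $L_{-d}=L$ and $L_j=0$ for large $j$. For a single sandwich $x$, the chain $L\supseteq\ker\ad x\supseteq[x,L]+Fx\supseteq 0$ is such a filtration, of depth at most $1$. For $r$ sandwiches $x_i$, a direct count bounds the depth in terms of the nilpotency index of the associative algebra generated by the $\ad x_i$. We know of no bound for that index which is polynomial in $r$. Our main result shows that the depth does not depend on it.

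\begin{thm}\label{mainthm} Let $x_1,\ldots,x_r$ be sandwiches of a Lie algebra $L$ of arbitrary dimension over an arbitrary field, and let $c$ be the nilpotency class of the subalgebra $M$ that they generate. Set $d=r(r+1)/2$. Then $L$ has a filtration
\[ L=L_{-d}\supseteq\cdots\supseteq L_0\supseteq L_1\supseteq\cdots\supseteq L_{rc+1}=0 \]
with $M\subseteq L_1$. It is invariant under every automorphism of $L$ that leaves $M$ invariant.
\end{thm}

The number $d$ cannot be replaced by anything smaller than $r/2$ (Proposition \ref{lower}).

Following Kostrikin \cite{k}, we say that $z\in L$ has \emph{thickness at least $k$} if $\ad z\,\ad y_1\cdots\ad y_j\,\ad z=0$ whenever $0\le j\le k$ and $y_1,\ldots,y_j\in L$.

\begin{cor}\label{thick} Suppose that no nonzero element of $L$ has thickness at least $k$. Then any $r$ sandwiches of $L$ generate a subalgebra of nilpotency class at most $(k+1)r(r+1)/2$.
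\end{cor}

Both statements come from a way of rewriting Lie monomials, which is also valid for extremal elements that are not sandwiches.

\begin{thm}\label{collection} Let $x_1,\ldots,x_r$ be extremal elements of $L$ and let $Y\subseteq L$. Every Lie monomial in the $x_i$ and at most $s$ letters from $Y$ is a linear combination of monomials in the $x_i$ alone and of monomials of the following shape: there are $s'$ letters from $Y$, where $1\le s'\le s$, and all but at most $(s'-1)r(r+1)/2$ of the letters $x_i$ lie in at most $r$ sub-brackets that involve only the $x_i$.
\end{thm}

We do not settle whether the nilpotency class of a Lie algebra generated by $r$ sandwiches is always bounded by a polynomial in $r$. The hypothesis of Corollary \ref{thick} fails in every nonzero nilpotent algebra, so the corollary does not apply to the universal algebras of \cite{csuw}. We also leave open whether the optimal depth is linear or quadratic in $r$, or lies in between.

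The idea of the proof is the following. We encode all the ways of bracketing a list of elements in one rational function, whose poles record which two entries can be bracketed first. The sandwich identities force this function to have zeros, and hence further poles. A bracket can therefore be extended until almost all copies of some $x_i$ have been used up. The few remaining copies are then attached to other sandwiches, where a simple identity shows that they cause no obstruction. Repeating this $r$ times gives Theorem \ref{collection}. Rational functions of this kind are familiar from the work of Schechtman and Varchenko \cite{sv} and of Stoyanovsky and Feigin \cite{sf}. In particular, Lemma \ref{zero} is an analogue of the relation $e(z)^2=0$ in level one representations of affine Lie algebras, which is central to \cite{sf}.

Section \ref{sec:prelim} contains the definitions and the identities that we need. The rational functions are introduced in Section \ref{sec:poles}, where we count their poles. In Section \ref{sec:block} we construct one large sub-bracket, and in Section \ref{sec:collect} we iterate the construction and prove Theorem \ref{collection}. Section \ref{sec:examples} gives lower bounds. Theorem \ref{mainthm} and Corollary \ref{thick} are proved in the final section.

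\section{Sandwiches and monomials}\label{sec:prelim}

Throughout, $L$ is a Lie algebra over a field $F$. We use the definition of an extremal element from \cite{ci1}.

\begin{defn}\label{extremal} An element $x\in L$ is \emph{extremal} if, for some map $g_x:L\to F$ and all $a,b\in L$,
\begin{align*}
[x,[x,a]]&=2g_x(a)x,\\
[[x,a],[x,b]]&=g_x([a,b])x+g_x(b)[x,a]-g_x(a)[x,b].
\end{align*}
It is a \emph{sandwich} if these identities hold with $g_x=0$.
\end{defn}

The Jacobi identity gives $[x,[a,[x,b]]]=[[x,a],[x,b]]+[a,[x,[x,b]]]$. Hence $x$ is a sandwich exactly when $(\ad x)^2=0$ and $\ad x\,\ad a\,\ad x=0$ for all $a\in L$. The only substantial result that we quote is the following one from \cite{zk}. It is needed only to know that the class $c$ in Theorem \ref{mainthm} is finite.

\begin{thm}\label{kz} A Lie algebra generated by finitely many sandwiches is nilpotent. \qed
\end{thm}

Fix elements $x_1,\ldots,x_r$ of $L$ and set $d=r(r+1)/2$. A \emph{monomial} is a formal bracketing of a nonempty finite sequence of letters. Each letter is either \emph{marked}, in which case it is one of the symbols $x_1,\ldots,x_r$, or \emph{free}, in which case it is an arbitrary element of $L$. We use the same notation for a monomial and for its value in $L$. A monomial has \emph{type $(n,s)$} if it has $n$ marked letters and $s$ free letters, counted with multiplicity. It is \emph{pure} if $s=0$.

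\begin{defn} A monomial of type $(n,s)$ with $s\ge1$ is \emph{collected} if it has at most $r$ disjoint pure sub-brackets, called \emph{blocks}, which together contain all but at most $d(s-1)$ of its marked letters.
\end{defn}

It is convenient to express the sandwich identities in terms of tensors. Let $\mu:L\otimes L\to L$ be the Lie product. We view $L\otimes L$ as an $L$-module, with $a\cdot\tau=(\ad a\otimes1+1\otimes\ad a)\tau$, so that $\mu$ is a module homomorphism.

\begin{defn} A tensor $\tau\in L\otimes L$ is \emph{null} if $\mu(\tau)=0$ and $\mu((\ad a\otimes1)\tau)=0$ for all $a\in L$.
\end{defn}

\begin{lem}\label{null} The null tensors form a submodule of $L\otimes L$. If $x$ is a sandwich and $b,h\in L$, then the following tensors are null:
\begin{itemize}
\item[{\rm (i)}] $x\otimes x$;
\item[{\rm (ii)}] $x\otimes[x,b]$;
\item[{\rm (iii)}] $x\otimes[[h,x],b]+[h,x]\otimes[x,b]$.
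\end{itemize}
\end{lem}

\pf If $\tau$ is null and $a,b\in L$, then $\mu(b\cdot\tau)=[b,\mu(\tau)]=0$ and
\[ \mu((\ad a\otimes1)(b\cdot\tau))=[b,\mu((\ad a\otimes1)\tau)]-\mu((\ad[b,a]\otimes1)\tau)=0. \]
So $b\cdot\tau$ is null. Parts (i) and (ii) say that $[x,x]$, $[[a,x],x]$, $[x,[x,b]]$ and $[[a,x],[x,b]]$ vanish, which is true by Definition \ref{extremal}. The tensor in (iii) equals $h\cdot(x\otimes[x,b])-x\otimes[x,[h,b]]$, and so it is null by (ii). \qed

\section{Counting poles}\label{sec:poles}

Let $(a_1,\ldots,a_n)$ be a list of elements of $L$, and attach an indeterminate $t_j$ to the entry $a_j$. We define an element of $L\otimes_F F(t_1,\ldots,t_n)$ by setting $\Omega(a_1)=a_1$ and, for $n\ge2$,
\begin{equation}\label{rec}
\Omega(a_1,\ldots,a_n)=\sum_{j=2}^n\frac{\Omega(a_2,\ldots,[a_1,a_j],\ldots,a_n)}{t_1-t_j}.
\end{equation}
Here $[a_1,a_j]$ replaces $a_j$ and inherits its indeterminate $t_j$. Since $\Omega$ is multilinear, we may identify a list with a tensor. If $A$ is a list and $a\in L$, then $a^{(j)}A$ denotes the list obtained by applying $\ad a$ to the $j$th entry of $A$.

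Suppose that $A$ is nonempty, with indeterminates $t_j$, and that $a$ and $b$ are two further entries, with indeterminates $u$ and $v$. Applying (\ref{rec}) twice gives
\begin{equation}\label{twice}
\Omega(a,b,A)=\sum_k\frac{\Omega([a,b]^{(k)}A)}{(u-v)(v-t_k)}+\sum_{j,k}\frac{\Omega(b^{(k)}a^{(j)}A)}{(u-t_j)(v-t_k)}.
\end{equation}

\begin{lem}\label{symmetric} The function $\Omega$ is unchanged when the entries are permuted together with their indeterminates.
\end{lem}

\pf For $n=2$ we have $\Omega(a_1,a_2)=[a_1,a_2]/(t_1-t_2)$, and the claim is clear. Let $n\ge3$. By induction, (\ref{rec}) is symmetric in the last $n-1$ entries, so it suffices to interchange the first two. The operators $a^{(j)}$ and $b^{(k)}$ commute for $j\ne k$, while $b^{(k)}a^{(k)}-a^{(k)}b^{(k)}=-[a,b]^{(k)}$. Hence, by (\ref{twice}), the difference between $\Omega(a,b,A)$ and $\Omega(b,a,A)$ is the sum over $k$ of $\Omega([a,b]^{(k)}A)$ multiplied by
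\[ \frac1{(u-v)(v-t_k)}-\frac1{(u-v)(u-t_k)}-\frac1{(u-t_k)(v-t_k)}. \]
This factor is zero. \qed

\medskip
Thus (\ref{rec}) can be used with any entry in the role of $a_1$.

Let $\tau\in L\otimes L$ satisfy $\mu(\tau)=0$, and attach $u$ and $v$ to its two factors. Then $\Omega(\tau,A)$ has no pole at $u=v$. Indeed, it is zero if $A$ is empty, and otherwise the first sum in (\ref{twice}) disappears. We write $\Psi(\tau,A)$ for its value at $v=u$.

\begin{lem}\label{zero} If $\tau$ is null, then $\Psi(\tau,A)=0$ for every list $A$.
\end{lem}

\pf We use induction on the length of $A$, the empty list having just been dealt with. Let $A=(A',a)$, where $a$ has the indeterminate $t$. Set $\tau_1=(\ad a\otimes1)\tau$ and $\tau_2=(1\otimes\ad a)\tau$. Expanding with respect to $a$ gives
\[ \Omega(\tau,A)=\sum_j\frac{\Omega(\tau,a^{(j)}A')}{t-t_j}+\frac{\Omega(\tau_1,A')}{t-u}+\frac{\Omega(\tau_2,A')}{t-v}. \]
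We have $\mu(\tau_1)=0$ because $\tau$ is null. Also $\tau_1+\tau_2=a\cdot\tau$ is null by Lemma \ref{null}, and so $\mu(\tau_2)=0$. Therefore we may put $v=u$ in every term, and we obtain
\[ \Psi(\tau,A)=\sum_j\frac{\Psi(\tau,a^{(j)}A')}{t-t_j}+\frac{\Psi(a\cdot\tau,A')}{t-u}. \]
The right side is zero by induction. \qed

\medskip
Now fix a subspace $W$ of $L$, and let $\Om$ be the reduction of $\Omega$ modulo $W$. We call a list \emph{live} if some bracketing of its entries, in some order and using each entry exactly once, has its value outside $W$. We say that an entry $a$ \emph{can be joined} to another entry $b$ if the list obtained by replacing these two entries with the single entry $[a,b]$ is live.

\begin{lem}\label{live} The following hold.
\begin{itemize}
\item[{\rm (i)}] In a live list of length at least two, every entry can be joined to some other entry.
\item[{\rm (ii)}] A list $A$ is live if and only if $\Om(A)\ne0$.
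\item[{\rm (iii)}] The entry $a_1$ can be joined to $a_j$ if and only if $\Om(a_1,\ldots,a_n)$ has a pole at $t_1=t_j$.
\end{itemize}
\end{lem}

\pf By the Jacobi identity, every bracketing of $a_1,\ldots,a_n$ is a linear combination of the elements $[a_{i_n},[\ldots,[a_{i_2},a_1]\ldots]]$, where $i_2,\ldots,i_n$ is a permutation of $2,\ldots,n$. This proves (i). Conversely, a list is live if $a_1$ can be joined to some $a_j$. The numerators in (\ref{rec}) do not involve $t_1$, so they are the residues of $\Omega$ as a function of $t_1$. Part (ii) now follows by induction on $n$, and (iii) follows from (ii). \qed

\medskip
The next result is all that we need from this section. We write $x^m$ for $m$ entries equal to $x$.

\begin{prop}\label{count} Let $(z,x^m,A)$ be a live list, where $m\ge1$. Suppose that $x\otimes z+e\otimes f$ is null for some $e,f\in L$ such that $(e,f,x^{m-1},A)$ is not live. Then $z$ can be joined to at least $m+1$ entries of $A$.
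\end{prop}

\pf Let $v$ be the indeterminate of $z$, and let $K$ be the field generated over $F$ by the other indeterminates. We view $R=\Om(z,x^m,A)$ as a rational function of $v$ with coefficients in the $K$-space $(L/W)\otimes K$. By Lemma \ref{live}, $R\ne0$ and $\Om(e,f,x^{m-1},A)=0$. Hence, for each of the $m$ entries $x$, with indeterminate $u$ say, we can write
\[ R=\Om(x\otimes z+e\otimes f,x^{m-1},A). \]
By Lemma \ref{zero}, $R$ is regular at $v=u$ and vanishes there. So $R$ has $m$ distinct zeros, and all its poles are at indeterminates of $A$.

Let $J$ index the entries of $A$ to which $z$ can be joined. By (\ref{rec}) and Lemma \ref{live} (iii), $R=\sum_{j\in J}R_j/(v-t_j)$, where the $R_j$ do not involve $v$. Thus $R\prod_{j\in J}(v-t_j)$ is a nonzero polynomial in $v$ of degree less than $|J|$. As it has $m$ distinct roots, $|J|\ge m+1$. \qed

\medskip
The hypothesis holds in particular when $x\otimes z$ itself is null, since we can take $e=f=0$.

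\section{Constructing a block}\label{sec:block}

In this section $x_1,\ldots,x_r$ are sandwiches, and the subspace $W$ remains fixed. We work with lists of monomials, in which repeated entries are regarded as distinct.

\begin{defn} Let $I\subseteq\{1,\ldots,r\}$. An \emph{$I$-list} is a live list of monomials divided into three parts $S$, $B$ and $P$ such that
\begin{itemize}
\item[{\rm (i)}] $S$ is nonempty;
\item[{\rm (ii)}] every entry of $B$ is a single letter $x_i$ with $i\in I$; and
\item[{\rm (iii)}] every entry of $P$ has the form $[h,x_i]$ with $h$ pure and $i\in I$.
\end{itemize}
In cases {\rm (ii)} and {\rm (iii)} we call $i$ the \emph{index} of the entry.
\end{defn}

The point of the following proposition is that its bound involves only the size of $S$, however large $P$ may be.

\begin{prop}\label{block} Let $(S,B,P)$ be an $I$-list with $|S|=s$ and $B\cup P\ne\emptyset$. Then there are a bracketing $z$ of some of the entries of $B\cup P$, an entry $y$ of $S$ and an index $i\in I$ with the following property. If we delete the entries used in $z$ and replace $y$ with $[z,y]$, then we obtain an $I$-list in which at most $s-1$ entries of $B$ have index $i$.
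\end{prop}

\pf Consider sequences $q_1,\ldots,q_k$ of distinct entries of $B\cup P$, where $k\ge1$. Call such a sequence \emph{admissible} if the list remains live when these entries are replaced with the single entry
\[ z=[q_k,[q_{k-1},\ldots,[q_2,q_1]\ldots]]. \]
Every sequence of length one is admissible. Choose an admissible sequence with $k$ as large as possible and, subject to this, with as many terms from $B$ as possible.

By the maximality of $k$, the entry $z$ cannot be joined to any unused entry of $B\cup P$. Therefore $z$ can be joined to at most $s$ entries, all of them in $S$. By Lemma \ref{live} (i), there is at least one such entry $y$.

Let $i$ be the index of $q_k$, write $x=x_i$, and let $m$ be the number of unused entries of $B$ with index $i$. It remains to show that $m\le s-1$. We may assume that $m\ge1$. Write the list as $(z,x^m,A)$. It suffices to verify the hypothesis of Proposition \ref{count}, since this yields $m+1\le s$.

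If $k=1$ or $q_k\in B$, then $z=x$ or $z\in[x,L]$. So $x\otimes z$ is null by Lemma \ref{null} (i) or (ii).

Otherwise $q_k=[h,x]$ is in $P$ and $z=[[h,x],b]$, where $b$ is the bracketing of $q_1,\ldots,q_{k-1}$. By Lemma \ref{null} (iii), the tensor
\[ x\otimes z+[h,x]\otimes[x,b] \]
is null. Replace the last term $q_k$ of our sequence with one of the $m$ unused entries $x$. The new sequence has length $k$ and has more terms from $B$, so it is not admissible. This says precisely that $([h,x],[x,b],x^{m-1},A)$ is not live. Hence Proposition \ref{count} applies with $e=[h,x]$ and $f=[x,b]$. \qed

\section{Collecting monomials}\label{sec:collect}

We first treat sandwiches, for which no letters are lost in the rewriting.

\begin{prop}\label{collect} Suppose that $x_1,\ldots,x_r$ are sandwiches. Then every monomial with at least one free letter is a linear combination of collected monomials with the same letters.
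\end{prop}

\pf Let $w$ have type $(n,s)$ with $s\ge1$, and let $W$ be the span of the collected monomials with the same letters as $w$. Suppose that $w\notin W$. Then the letters of $w$ form an $I$-list, where $I=\{1,\ldots,r\}$, the part $S$ consists of the $s$ free letters, $B$ consists of the marked letters, and $P$ is empty.

We modify this list in $r$ rounds. Each modification replaces some entries with a bracketing of them, keeps the list live, and keeps $|S|=s$. At the start of round $j$ we will have an $I$-list with
\begin{equation}\label{invariant}
|I|=r-j+1\quad\mbox{and}\quad|P|\le(j-1)(s-1).
\end{equation}
This is true for $j=1$. Round $j$ has three steps.

\smallskip
\noindent\emph{Step 1.} Apply Proposition \ref{block}, and declare the pure monomial $z$ to be a block. We obtain an index $i\in I$ that belongs to at most $s-1$ entries of $B$. (If $B\cup P$ is empty, then we create no block and take any $i\in I$.)

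\smallskip
\noindent\emph{Step 2.} Remove $i$ from $I$, and move all entries of index $i$ from $B$ and $P$ to a temporary part $Q$. By (\ref{invariant}) we now have $|P|+|Q|\le j(s-1)$.

\smallskip
\noindent\emph{Step 3.} As long as $Q$ is nonempty, choose $q\in Q$. By Lemma \ref{live} (i), it can be joined to some entry $e$. Replace $q$ and $e$ with $[q,e]$, and place this new entry
\begin{itemize}
\item[(a)] in $S$, if $e\in S$;
\item[(b)] in $Q$, if $e\in P\cup Q$;
\item[(c)] in $P$, if $e\in B$.
\end{itemize}

All entries of $Q$ are pure, so the entry created in (c) has the form required for $P$. The list gets shorter with each move, and so Step 3 ends with $Q$ empty. No move increases $|P|+|Q|$. Hence we finish with an $I$-list that satisfies (\ref{invariant}) for $j+1$. Furthermore, no move increases $|Q|$, and each move (c) decreases it. So at most $j(s-1)$ moves (c) occur in round $j$. None occur in round $r$, because $B$ is then empty after Step 2.

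After round $r$ the list consists of $S$ alone. Since it is live, some bracketing $w'$ of its entries lies outside $W$. The monomial $w'$ has the same letters as $w$. It contains at most $r$ blocks, and they are disjoint, because each block is made from entries outside $S$ and then stays inside an entry of $S$.

Every marked letter started in $B$ and has left it, either in Step 1, or in Step 2, or through a move (c). Those that left in Step 1 lie in blocks. The number of the others is at most
\[ r(s-1)+\sum_{j=1}^{r-1}j(s-1)=d(s-1). \]
Thus $w'$ is collected, which contradicts $w'\notin W$. \qed

\medskip
To pass to extremal elements we work modulo shorter monomials, as is done in Section 4 of \cite{csuw}.

\medskip
\noindent{\bf Proof of Theorem \ref{collection}. } Here all free letters are taken from $Y$. Let $V_{n,s}$ be the span of the monomials with at most $n$ marked letters and at most $s$ free letters, where $V_{n,s}=0$ if $n$ or $s$ is negative. Since $[V_{n,s},V_{n',s'}]\subseteq V_{n+n',s+s'}$, the space
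\[ G=\bigoplus_{n,s\ge0}V_{n,s}/(V_{n-1,s}+V_{n,s-1}) \]
is a bigraded Lie algebra. Let $\bar x_i$ be the image of $x_i$ in degree $(1,0)$, and let $\bar y$ be the image of $y\in Y$ in degree $(0,1)$. For $a\in V_{n,s}$ and $b\in V_{n',s'}$, Definition \ref{extremal} shows that
\[ [x_i,[x_i,a]]\in V_{n+1,s}\quad\mbox{and}\quad[[x_i,a],[x_i,b]]\in V_{n+n'+1,s+s'}. \]
Hence every $\bar x_i$ is a sandwich of $G$.

By Proposition \ref{collect}, applied in $G$, a monomial of type $(n,s)$ with $s\ge1$ is congruent modulo $V_{n-1,s}+V_{n,s-1}$ to a linear combination of collected monomials of type $(n,s)$. By induction on $n+s$, the space $V_{n,s}$ is spanned by pure monomials and collected monomials with at most $s$ free letters. \qed

\medskip
The case $s=1$ deserves to be stated separately.

\begin{cor}\label{width} Let $M$ be a subalgebra generated by $r$ extremal elements of $L$, and let $y\in L$. Modulo $M$, the $M$-submodule generated by $y$ is spanned by the elements $[z_1,[z_2,\ldots,[z_k,y]\ldots]]$ with $0\le k\le r$ and $z_1,\ldots,z_k\in M$. \qed
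\end{cor}

\section{Lower bounds}\label{sec:examples}

Both of our examples are semidirect products $N\ltimes U$, where $U$ is a module for a Lie algebra $N$, viewed as an abelian ideal. Let $\rho$ denote the action. A sandwich $x$ of $N$ remains a sandwich of $N\ltimes U$ provided that
\begin{equation}\label{module}
\rho(x)^2=0\quad\mbox{and}\quad\rho(x)\rho(a)\rho(x)=0\quad\mbox{for all }a\in N.
\end{equation}
Indeed, the only remaining product to check is $[x,[u,[x,a]]]=-\rho(x)\rho([x,a])u$, for $u\in U$ and $a\in N$, and it vanishes by (\ref{module}).

First we note that the number of blocks cannot be reduced. Let $N$ be abelian with basis $x_1,\ldots,x_r$, and let $x_i$ act on $U=F[X_1,\ldots,X_r]/(X_1^2,\ldots,X_r^2)$ as multiplication by $X_i$. Then the $x_i$ are sandwiches of $N\ltimes U$. For $y=1\in U$, the element $X_1\cdots X_r$ requires $k=r$ in Corollary \ref{width}.

Next we show that the depth has to grow with $r$.

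\begin{prop}\label{lower} Over any field and for any $r\ge1$, there is a Lie algebra $L$ with sandwiches $x_1,\ldots,x_r$ such that every finite filtration with $x_1,\ldots,x_r\in L_1$ has depth at least $r/2$.
\end{prop}

\pf For $m\ge1$, let $V$ have the ordered basis
\[ u_1,\ldots,u_m,\ v_0,\ldots,v_r,\ w_1,\ldots,w_m. \]
For basis vectors $p$ and $q$, let $E_{q,p}$ be the matrix unit sending $p$ to $q$. Let $N$ be spanned by the $E_{q,p}$ in which $p$ precedes $q$, and set $L^{(m)}=N\ltimes\bigwedge^mV$.

Let $x=E_{q,p}\in N$. As $N$ is an associative algebra with $x^2=0$ and $xNx=0$, the element $x$ is a sandwich of $N$. In $\bigwedge^mV$, the image of $\rho(x)$ is spanned by the basis wedges that contain $q$ but not $p$, while $\rho(x)$ kills every basis wedge except those that contain $p$ but not $q$. The only matrix unit that takes a wedge of the first kind to one of the second kind is $E_{p,q}$, which is not in $N$. So (\ref{module}) holds, and $x$ is a sandwich of $L^{(m)}$.

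Set $x_i=E_{v_i,v_{i-1}}$. Start from $u_1\wedge\cdots\wedge u_m$ and, for $j=1,\ldots,m$ in turn, apply $E_{v_0,u_j},x_1,\ldots,x_r,E_{w_j,v_r}$ in this order. The result is $w_1\wedge\cdots\wedge w_m$. Hence $L^{(m)}$ has a nonzero monomial of type $(rm,2m+1)$.

Finally, let $L$ be the direct product of all the $L^{(m)}$, with the $x_i$ embedded diagonally. Suppose that $L=L_{-e}$, that $L_h=0$ and that all $x_i$ lie in $L_1$. Then $rm-e(2m+1)<h$ for every $m$, and so $e\ge r/2$. \qed

\section{Proof of Theorem \ref{mainthm}}

Let $x_1,\ldots,x_r$ be sandwiches of $L$. By Theorem \ref{kz}, the subalgebra $M$ that they generate has finite nilpotency class $c$.

\begin{lem}\label{length} If a monomial of type $(n,s)$ is nonzero in $L$, then $n-ds\le rc$.
\end{lem}

\pf If $s=0$, then $n\le c$. Otherwise, by Proposition \ref{collect}, some collected monomial of type $(n,s)$ is nonzero. Its blocks are nonzero pure monomials, so each has at most $c$ letters. Therefore $n\le rc+d(s-1)$. \qed

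\medskip
For $j\in\Z$, let $L_j$ be the span of all monomials whose type $(n,s)$ satisfies $n-ds\ge j$. These subspaces form a filtration, since types add under the Lie product. Every element of $L$ is a monomial of type $(0,1)$, and so $L_{-d}=L$. Every pure monomial lies in $L_1$, and so $M\subseteq L_1$. By Lemma \ref{length}, $L_{rc+1}=0$.

If $(L'_j)$ is any filtration with $L'_{-d}=L$ and $M\subseteq L'_1$, then $L_j\subseteq L'_j$ for all $j$, directly from the definition of $L_j$. Let $\sigma$ be an automorphism of $L$ with $\sigma(M)=M$. Taking $L'_j=\sigma(L_j)$, and then $L'_j=\sigma^{-1}(L_j)$, we find that $\sigma(L_j)=L_j$. This completes the proof of Theorem \ref{mainthm}. \qed

\medskip
When $L$ is finite-dimensional, we may choose the $x_i$ so that $M$ is the subalgebra generated by all sandwiches of $L$. The filtration is then invariant under the full automorphism group. If, in addition, $L$ is simple and $M\ne0$, then $L_0$ is a proper subalgebra, because it contains the nonzero nilpotent ideal $L_1$.

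\medskip
\noindent{\bf Proof of Corollary \ref{thick}. } We may assume that $M\ne0$. Let $h$ be the largest integer with $L_h\ne0$. There is a nonzero pure monomial with $c$ letters, and so $c\le h$. Choose $0\ne z\in L_h$. For $0\le j\le k$ and $y_1,\ldots,y_j\in L$, the operator $\ad z\,\ad y_1\cdots\ad y_j\,\ad z$ maps $L$ into $L_{2h-(k+1)d}$. If $h>(k+1)d$, then this subspace is zero and $z$ has thickness at least $k$, contrary to the hypothesis. Hence $c\le h\le(k+1)d$. \qed

\begin{thebibliography}{99}

\bibitem{ci1} A.~M. Cohen and G. Ivanyos, Root filtration spaces from Lie algebras and abstract root groups, \emph{J. Algebra} {\bf 300} (2006), 433--454.

\bibitem{ci2} A.~M. Cohen and G. Ivanyos, Root shadow spaces, \emph{European J. Combin.} {\bf 28} (2007), 1419--1441.

\bibitem{csuw} A.~M. Cohen, A. Steinbach, R. Ushirobira and D.~B. Wales, Lie algebras generated by extremal elements, \emph{J. Algebra} {\bf 236} (2001), 122--154.

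\bibitem{cf} H. Cuypers and Y. Fleischmann, A geometric characterization of the classical Lie algebras, \emph{J. Algebra} {\bf 502} (2018), 1--23.

\bibitem{crs} H. Cuypers, K. Roberts and S. Shpectorov, Recovering the Lie algebra from its extremal geometry, \emph{J. Algebra} {\bf 441} (2015), 196--215.

\bibitem{kir} S.~A. Kirillov, The nilpotency class of the sandwich subalgebra of simple finite-dimensional Lie algebras, \emph{Sb. Math.} {\bf 186} (1995), 1173--1184.

\bibitem{k} A.~I. Kostrikin, Sandwiches in Lie algebras, \emph{Math. USSR-Sb.} {\bf 38} (1981), 1--9.

\bibitem{p} A.~A. Premet, Lie algebras without strong degeneration, \emph{Math. USSR-Sb.} {\bf 57} (1987), 151--164.

\bibitem{ps} A. Premet and H. Strade, Classification of finite dimensional simple Lie algebras in prime characteristics, \emph{Contemp. Math.} {\bf 413} (2006), 185--214.

\bibitem{sv} V.~V. Schechtman and A.~N. Varchenko, Arrangements of hyperplanes and Lie algebra homology, \emph{Invent. Math.} {\bf 106} (1991), 139--194.

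\bibitem{sf} A.~V. Stoyanovsky and B.~L. Feigin, Functional models for representations of current algebras and semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} {\bf 28} (1994), 55--72.

\bibitem{zk} E.~I. Zelmanov and A.~I. Kostrikin, A theorem on sandwich algebras, \emph{Trudy Mat. Inst. Steklov.} {\bf 183} (1990), 106--111.

\end{thebibliography}

\end{document}
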